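\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Per}{\operatorname{P}_{\Phi}}

\begin{document}

\title{A Short Proof of the Second Order Asymptotic Development for the
Anisotropic Cahn--Hilliard Functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Dal Maso, Fonseca, and Leoni proved that the second order term in the
development by $\Gamma$-convergence of the anisotropic Cahn--Hilliard
functional, under a mass constraint and a Dirichlet condition, vanishes on the
minimizers of the first order term when the potential is even and has
subquadratic wells. We give a short proof of this theorem under the same
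hypotheses. The lower bound comes from a single application of the
Modica--Mortola inequality, in which an explicit odd correction is added to the
square root of the potential. The argument applies directly to every admissible
function, and uses neither rearrangements nor Euler--Lagrange equations.
\end{abstract}

\section{Introduction}

This paper concerns the behavior, as $\e\to0+$, of the anisotropic
Cahn--Hilliard functional
\[
\W_\e(u):=\int_\Omega\big(W(u)+\e^2\Phi^2(\nabla u)\big)\,dx\,.
\]
The set $\Omega\subset\R^n$, $n\ge2$, is open, bounded, and Lipschitz, $\Phi$ is
an arbitrary norm on $\R^n$, and $W$ is an even potential with wells at $\pm1$
that coincides with $|s-1|^\beta$ near $1$, where $1<\beta<2$. Fix $m$ with
$|m|<|\Omega|$. We call $u$ \emph{admissible} if
\begin{equation}\label{constraint}
u\in H^1(\Omega)\,,\qquad \int_\Omega u\,dx=m\,,\qquad
u=1\ \text{ on }\partial\Omega\,,
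\end{equation}
and we put $\W_\e:=+\infty$ on the rest of $L^1(\Omega)$.

In the asymptotic development by $\Gamma$-convergence of Anzellotti and Baldo
\cite{AB}, the term $\W^{(i)}$ of order $i$ is the $\Gamma$-limit in
$L^1(\Omega)$ of $\W^{(i)}_\e$, where $\W^{(0)}_\e:=\W_\e$ and
$\W^{(i)}_\e:=(\W^{(i-1)}_\e-\inf\W^{(i-1)})/\e$. In the present case
$\inf\W^{(0)}=0$, so that $\W_\e^{(1)}$ is
\[
\F_\e:=\W_\e/\e\,.
\]
Its $\Gamma$-limit is classical (see \cite{MM}, \cite{Mod}, \cite{St},
\cite{Bou}, and, for the boundary condition, \cite{DFL}). Write
\[
u_E:=1-2\chi_E\,,\qquad V:=\frac{|\Omega|-m}{2}\,,\qquad
c_W:=2\int_{-1}^1\sqrt{W(s)}\,ds\,,
\]
and let $\Per$ be the $\Phi$-perimeter in the whole of $\R^n$. The limit is
\[
\F_0(u):=\begin{cases}
c_W\Per(E)&\text{if }u=u_E\text{ with }E\subset\Omega\text{ and }|E|=V\,,\\
+\infty&\text{otherwise.}
\end{cases}
\]

Our purpose is to give a short proof of the following theorem of Dal Maso,
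Fonseca, and Leoni \cite{DFL}, which determines the next term.

\begin{theorem}\label{main}
Under the hypotheses {\rm(H1)} and {\rm(H2)} of Section \ref{prelim}, the
functionals $(\F_\e-\min\F_0)/\e$ $\Gamma$-converge in $L^1(\Omega)$ to
\[
\W^{(2)}(u)=\begin{cases}
0&\text{if }u\text{ minimizes }\F_0\,,\\
+\infty&\text{otherwise.}
\end{cases}
\]
Moreover, $\inf\W_\e=\e\min\F_0+o(\e^2)$.
\end{theorem}

The value $+\infty$ comes from the first order lower bound, whose short proof is
included in Section \ref{prelim}. The other assertions follow from two
inequalities:
\begin{itemize}
\item[(a)] ($\Gamma$-liminf inequality, Theorem \ref{liminf}) every family of
admissible functions satisfies $\F_\e(u_\e)\ge\min\F_0-o(\e)$;
\item[(b)] ($\Gamma$-limsup inequality, Theorem \ref{limsup}) every minimizer of
$\F_0$ is the $L^1$ limit of admissible functions with
$\F_\e(u_\e)\le\min\F_0+O(\e^2)$.
\end{itemize}
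No result of \cite{DFL} enters the proofs. They rest on the coarea formula, the
Wulff theorem, and the lower semicontinuity of the perimeter.

The difficulty lies in (a). In \cite{DFL} it is proved in fourteen steps. One
relaxes the constraint, passes to minimizers, symmetrizes them, and studies the
resulting ordinary differential equation: its Lagrange multiplier, the
convergence and the tails of the rescaled solution, and the position of its
zero. Leoni and Murray \cite{LM}, \cite{LM2} treated the isotropic problem
without boundary condition, allowing quadratic and asymmetric wells, again by
rearrangement and an analysis of one-dimensional minimizers. Maggi and Restrepo
\cite{MR} obtained a related expansion in $\R^n$, with a nonlinear volume
constraint, from the asymptotics of radial minimizers. For Dirichlet data that
produce a boundary layer we refer to \cite{FKL} and \cite{CS}. We know of no
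earlier proof of (a) that avoids the study of minimizers.

We start instead from the inequality of Modica and Mortola \cite{MM}, followed
by the coarea formula and the isoperimetric inequality on each level set. This
scheme is well known. It was used for Cahn--Hilliard droplets, at leading order,
by Carlen, Carvalho, Esposito, Lebowitz, and Marra \cite{CCELM} and by
Gelantalis and Westdickenberg \cite{GW}; see also \cite{GWW} for estimates on
the volume of the level sets. As in \cite{LM}, we expand the isoperimetric
function at $V$. What we add is the observation that, by the mass constraint,
the linear term of this expansion is the integral of an explicit function of
$u$, and can therefore be absorbed into the potential. In effect $\sqrt W$ is
replaced by $\sqrt W+\e k$, with $k$ odd, and this does not change its integral
over $(-1,1)$.

For (b) we use the profile and the moving center of \cite{DFL}. We adjust the
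mass by shifting the profile, a device that goes back to \cite{Mod} and is also
used in \cite{LM}.

The role of the hypotheses on $W$ in (a) can be read off the proof. Evenness
gives $\int_{-1}^1k\,ds=0$ (see Remark \ref{noteven} for what happens without
it). The condition $\beta<2$ makes $k$ vanish at the wells, and makes the
remainder in the expansion of the isoperimetric function negligible.

\section{Preliminaries}\label{prelim}

The letter $C$ denotes positive constants that do not depend on $\e$ or on the
variables $s$, $t$, $v$. The assumption on the potential is that of \cite{DFL}.
\begin{itemize}
\item[(H1)] $W\colon\R\to[0,+\infty)$ is even, of class $C^1$, and vanishes
exactly at $\pm1$. Moreover, $W'>0$ on $(1,+\infty)$,
$\liminf_{s\to+\infty}W'(s)>0$, and $W(s)=|s-1|^\beta$ in a neighborhood of $1$,
for some $1<\beta<2$.
\end{itemize}
Let $d(s):=\big||s|-1\big|$ be the distance from the wells. Since $W=d^\beta$
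near the wells, is continuous and positive elsewhere, and grows at least
linearly, we have
\begin{equation}\label{Wbounds}
W\le C d^\beta\ \text{ on }[-1,1]\,,\qquad
\min\{d^\beta,d\}\le CW\ \text{ on }\R\,.
\end{equation}

Let $\Phi^\circ(x):=\max\{x\cdot\xi:\Phi(\xi)\le1\}$ be the dual norm. The
gradient of a norm, where it exists, lies on the dual unit sphere, so that
\begin{equation}\label{eikonal}
\Phi(\nabla\Phi^\circ)=1\quad\text{a.e.\ in }\R^n\,.
\end{equation}
We write $B_\rho(y):=\{x:\Phi^\circ(x-y)<\rho\}$ and $\kappa:=|B_1(0)|$. If
$E\subset\R^n$ has finite perimeter, with reduced boundary $\partial^*E$ and
outer normal $\nu_E$, then
\[
\Per(E):=\int_{\partial^*E}\Phi(\nu_E)\,d\mathcal H^{n-1}\,;
\]
otherwise $\Per(E):=+\infty$. We use three standard facts.

\smallskip
\emph{Lower semicontinuity} (see \cite[Theorem 2.38]{AFP}). If
$|E_j\triangle E|\to0$, then $\Per(E)\le\liminf_j\Per(E_j)$.

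\smallskip
\emph{The Wulff theorem} (see \cite{Fon}, \cite{FM}). If $|E|<+\infty$, then
\begin{equation}\label{wulff}
\Per(E)\ge I(|E|)\,,\qquad\text{where}\quad I(v):=n\kappa^{1/n}v^{(n-1)/n}\,.
\end{equation}
For $|E|>0$, equality holds if and only if $E$ is a ball $B_\rho(y)$ up to a
null set. In particular, $\Per(B_\rho(y))=n\kappa\rho^{n-1}$.

\smallskip
\emph{The coarea formula} (see \cite[Theorem 3.40]{AFP} and \cite{AmB}). Let
$u\in H^1(\Omega)$ have trace $1$, and extend it by $1$ outside $\Omega$. For
every continuous $g\colon\R\to\R$,
\begin{equation}\label{coarea}
\int_{\{|u|<1\}}|g(u)|\,\Phi(\nabla u)\,dx
=\int_{-1}^1|g(s)|\Per(\{u<s\})\,ds\,.
\end{equation}
Since $a^2/\e+\e b^2\ge2|a||b|$, this gives the Modica--Mortola inequality in
the form
\begin{equation}\label{MM}
\int_\Omega\Big(\frac1\e\,g^2(u)+\e\Phi^2(\nabla u)\Big)dx
\ge2\int_{-1}^1|g(s)|\Per(\{u<s\})\,ds\,.
\end{equation}

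Define $r>0$ by $\kappa r^n=V$. The assumption on the domain is again that of
\cite{DFL}.
\begin{itemize}
\item[(H2)] $\Omega$ contains a ball $B_r(x)$. For each such ball there are
$y\in\Omega$ and $\delta>0$ with $B_r(x)\subset B_{r+\delta}(y)\subset\Omega$.
\end{itemize}
By the Wulff theorem, the minimizers of $\F_0$ are then the functions $u_E$ with
$E=B_r(x_0)\subset\Omega$, and
\begin{equation}\label{minF0}
\min\F_0=c_WI(V)=c_W\,n\kappa r^{n-1}\,.
\end{equation}

We close this section with the first order lower bound, proved by the classical
argument (cf.\ \cite{Mod}, \cite{St}).

\begin{theorem}\label{first}
If $\e_j\to0+$ and $u_j\to u$ in $L^1(\Omega)$, then
$\F_0(u)\le\liminf_j\F_{\e_j}(u_j)$.
\end{theorem}

\begin{proof}
We may assume that the energies are bounded and converge. Then
$\int_\Omega W(u_j)\,dx\to0$, so $u=u_E$ for some $E\subset\Omega$ by Fatou's
lemma, and the mass constraint gives $|E|=V$. For $|s|<1$ we have
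$|\{u_j<s\}\triangle E|\le\|u_j-u\|_{L^1}/d(s)\to0$. The conclusion follows from
\eqref{MM} with $g=\sqrt W$, Fatou's lemma, and the lower semicontinuity of
$\Per$.
\end{proof}

\section{The Liminf Inequality}\label{s:liminf}

In view of \eqref{minF0}, property (a) is the following statement. The functions
$u_\e$ are not required to converge.

\begin{theorem}\label{liminf}
For every family $\{u_\e\}$ of admissible functions,
\[
\liminf_{\e\to0+}\frac{\F_\e(u_\e)-c_WI(V)}{\e}\ge0\,.
\]
\end{theorem}

\begin{proof}
We first show that the sublevel sets of $u_\e$ have volume close to $V$. We then
apply \eqref{MM} with a corrected function $g$. This bounds the quotient from
below by three terms, each of which tends to zero.

It suffices to consider a sequence $\e\to0+$, $\e<1$, along which
$\F_\e(u_\e)\le c_WI(V)$. Then $\int_\Omega W(u_\e)\,dx\le C\e$. For $|s|<1$ set
\[
\mu_\e(s):=|\{u_\e<s\}|\in[0,|\Omega|]\,.
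\]

\medskip\noindent
{\bf Step 1.} {\it We show that}
\begin{equation}\label{volume}
\int_\Omega d(u_\e)\,dx\le C\e^{1/\beta}\,,\qquad
|\mu_\e(s)-V|\le\frac{C\e^{1/\beta}}{d(s)}\quad\text{\it for }|s|<1\,.
\end{equation}

By \eqref{Wbounds} we have $d\le C(W^{1/\beta}+W)$, so the first bound follows
from H\"older's inequality. For the second, let $E:=\{u_\e<s\}$. Then
\[
|u_\e-u_E|\le 2\,d(u_\e)/d(s)\quad\text{in }\Omega\,.
\]
Indeed, where $u_\e u_E\ge0$ the left-hand side equals $d(u_\e)$, and
$d(s)\le1$. At the other points $u_\e$ lies between $0$ and $s$, so the
left-hand side is at most $2$ and $d(u_\e)\ge d(s)$. It remains to integrate,
since $\int_\Omega(u_\e-u_E)\,dx=2(\mu_\e(s)-V)$ by the mass constraint.

\medskip\noindent
{\bf Step 2.} {\it We correct the Modica--Mortola inequality.}

For $t\in\R$ define
\[
H(t):=2\int_{-1}^1\sqrt{W(s)}\,\Big(\chi_{(-\infty,s)}(t)-\frac{1-t}{2}\Big)ds\,.
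\]
The mass constraint reads $\int_\Omega\frac{1-u_\e}{2}\,dx=V$. Hence, by
Fubini's theorem,
\begin{equation}\label{fubini}
\int_\Omega H(u_\e)\,dx=2\int_{-1}^1\sqrt{W}\,(\mu_\e-V)\,ds\,.
\end{equation}
The function $H$ is Lipschitz and vanishes at $\pm1$, so $|H|\le Cd$. Since $W$
is even, the change of variables $s\mapsto-s$ shows that $H$ is odd. Let
\[
\lambda:=I'(V)=\frac{n-1}{r}\,,\qquad
k:=\frac{\lambda H}{2\sqrt W}\ \text{ on }\R\setminus\{\pm1\}\,,\qquad
k(\pm1):=0\,.
\]
Then $k$ is odd and, by \eqref{Wbounds},
\begin{equation}\label{kbound}
k^2\le C\,(d^{2-\beta}+d)\quad\text{on }\R\,.
\end{equation}
In particular $k$ is continuous, because $\beta<2$.

We apply \eqref{MM} to $g:=\sqrt W+\e k$, for which
$g^2=W+\e\lambda H+\e^2k^2$. Using \eqref{wulff} and then $|g|\ge g$, we obtain
\[
\F_\e(u_\e)+\lambda\int_\Omega H(u_\e)\,dx+\e\int_\Omega k^2(u_\e)\,dx
\ge2\int_{-1}^1\big(\sqrt W+\e k\big)\,I(\mu_\e)\,ds\,.
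\]
Put $R(v):=I(v)-I(V)-\lambda(v-V)$. By \eqref{fubini} and the definition of
$c_W$, the last inequality is the same as
\begin{equation}\label{key}
\begin{split}
\frac{\F_\e(u_\e)-c_WI(V)}{\e}
&\ge\frac2\e\int_{-1}^1\sqrt W\,R(\mu_\e)\,ds\\
&\quad+2\int_{-1}^1k\,I(\mu_\e)\,ds-\int_\Omega k^2(u_\e)\,dx\,.
\end{split}
\end{equation}

\medskip\noindent
{\bf Step 3.} {\it The three terms on the right-hand side of \eqref{key} tend to
zero.}

Since $\beta<2$, we can fix $p$ with $\beta<p<1+\beta/2$; note that $p<2$. As
$I$ is continuous, and smooth near $V>0$, we have
$|R(v)|\le C|v-V|^2\le C|v-V|^p$ for $0\le v\le|\Omega|$. Therefore
\eqref{Wbounds} and \eqref{volume} give
\[
\frac1\e\int_{-1}^1\sqrt W\,|R(\mu_\e)|\,ds
\le C\,\e^{p/\beta-1}\int_{-1}^1(1-|s|)^{\beta/2-p}\,ds\to0\,,
\]
because $p/\beta>1$ and $\beta/2-p>-1$.

By \eqref{volume}, $\mu_\e\to V$ pointwise in $(-1,1)$. By dominated convergence
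the second term tends to $2I(V)\int_{-1}^1k\,ds$, which is zero because $k$ is
odd.

Finally, $d(u_\e)\to0$ in $L^1(\Omega)$ by \eqref{volume}. Since $0<2-\beta<1$,
the third term tends to zero by \eqref{kbound} and H\"older's inequality.
\end{proof}

\section{The Limsup Inequality}

We now prove property (b) and deduce Theorem \ref{main}.

\begin{theorem}\label{limsup}
Let $u_0$ be a minimizer of $\F_0$. For small $\e>0$ there are admissible
functions $u_\e$ such that $u_\e\to u_0$ in $L^1(\Omega)$ and
\[
\F_\e(u_\e)\le c_WI(V)+C\e^2\,.
\]
\end{theorem}

\begin{proof}
For $|s|\le1$ let $T(s):=\int_0^sW(t)^{-1/2}\,dt$. This function is odd and
increasing, and $\tau:=T(1)$ is finite because $\beta<2$. Let $z$ be its
inverse, extended by $-1$ on $(-\infty,-\tau]$ and by $1$ on $[\tau,+\infty)$.
Then $z\in C^1(\R)$ and $z'=\sqrt{W(z)}$.

We have $u_0=u_{B_r(x_0)}$, where
$B_r(x_0)\subset B_{r+\delta}(y_0)\subset\Omega$ by (H2). Assume that
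$\e\tau<\min\{\delta,r/2\}$, and set $\theta:=\e\tau/\delta$ and
$x_\e:=(1-\theta)x_0+\theta y_0$. Since balls are convex,
\begin{equation}\label{inclusion}
B_{r+\e\tau}(x_\e)=(1-\theta)B_r(x_0)+\theta B_{r+\delta}(y_0)
\subset B_{r+\delta}(y_0)\subset\Omega\,.
\end{equation}
For $r-\e\tau\le\rho\le r$ consider the Lipschitz function
\[
u_{\e,\rho}(x):=z\Big(\frac{\Phi^\circ(x-x_\e)-\rho}{\e}\Big)\,.
\]
By \eqref{inclusion} it equals $1$ outside $\Omega$. For $|s|<1$ we have
$\{u_{\e,\rho}<s\}=B_{\rho+\e T(s)}(x_\e)$, and so
\[
\int_\Omega(1-u_{\e,\rho})\,dx=\kappa\int_{-1}^1(\rho+\e T(s))^n\,ds\,.
\]
For $\rho=r-\e\tau$ the right-hand side is at most $2\kappa r^n=2V$. For
$\rho=r$ it is at least $2V$, by Jensen's inequality and $\int_{-1}^1T\,ds=0$.
Hence it equals $2V$ for some $\rho_\e\in[r-\e\tau,r]$, and
$u_\e:=u_{\e,\rho_\e}$ satisfies \eqref{constraint}. Since $x_\e\to x_0$ and
$\rho_\e\to r$, dominated convergence gives $u_\e\to u_0$ in $L^1(\Omega)$.

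By \eqref{eikonal}, $\e\Phi(\nabla u_\e)=\sqrt{W(u_\e)}$ a.e., so the integrand
of $\F_\e(u_\e)$ equals $2\sqrt{W(u_\e)}\,\Phi(\nabla u_\e)$. From
\eqref{coarea} and $\rho_\e\le r$ we get
\begin{equation}\label{upper}
\begin{split}
\F_\e(u_\e)&\le2n\kappa\int_{-1}^1\sqrt W\,(r+\e T)^{n-1}\,ds\\
&\le c_WI(V)+2\e\,\frac{n-1}{r}\,I(V)\int_{-1}^1\sqrt W\,T\,ds+C\e^2\,.
\end{split}
\end{equation}
The last integral vanishes because $\sqrt W\,T$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\e_j\to0+$ and $u_j\to u$ in $L^1(\Omega)$. If $\F_0(u)>\min\F_0$, then
$(\F_{\e_j}(u_j)-\min\F_0)/\e_j\to+\infty$ by Theorem \ref{first}. If $u$
minimizes $\F_0$, then the $\Gamma$-limit at $u$ is $0$ by \eqref{minF0} and
Theorems \ref{liminf} and \ref{limsup}. Finally, Theorem \ref{limsup}, together
with Theorem \ref{liminf} applied to functions with
$\F_\e(u_\e)\le\inf\F_\e+\e^2$, yields $\inf\F_\e=\min\F_0+o(\e)$.
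\end{proof}

\begin{remark}\label{noteven}
The same proofs apply to any continuous $W$ satisfying \eqref{Wbounds}, even or
not. In Section \ref{s:liminf} the right-hand side of \eqref{key} then tends to
$2I(V)\int_{-1}^1k\,ds$. The estimate \eqref{upper} still holds if $T$ is the
primitive of $W^{-1/2}$ with zero mean on $(-1,1)$, $\tau:=\max|T|$, and $z$ is
the inverse of $T$ extended by constants. The two bounds agree: since $H(\pm1)=0$
and $H'=c_W/2-2\sqrt W$ on $(-1,1)$, an integration by parts gives
\[
\int_{-1}^1k\,ds=\frac\lambda2\int_{-1}^1HT'\,ds
=\lambda\int_{-1}^1\sqrt W\,T\,ds\,.
\]
Thus $\W^{(2)}=2\lambda I(V)\int_{-1}^1\sqrt W\,T\,ds$ on the minimizers of
$\F_0$. For the isotropic problem without boundary condition, a formula of this
type is due to Leoni and Murray \cite[Theorem 1.2]{LM}.
\end{remark}

\end{document}
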